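# Surface effects on nanowire magneto-conductance: sign and magnitude from the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytical study of the steady-state Boltzmann equation for a round wire in a longitudinal magnetic field is presented. Two surfaces are treated in the relaxation-time approximation: an abrupt wall with an angle-dependent specularity, and the Gaussian layer of width $w$ investigated numerically by Sundaram and Mizel [1]. For every abrupt wall whose specularity does not increase towards normal incidence, the conductivity is proved to increase strictly with the field. This holds at every mean free path and for any carrier statistics.

A thin Gaussian layer is shown to act as such a wall, with an explicit specularity. In a wire of radius $R$ it lowers the zero-field conductivity by a fraction asymptotic to $2(w/R)\sqrt{2\ln(R/w)}$. Its magneto-conductance is positive and is obtained asymptotically in closed form. However, the suggestion [1] that the sign is positive for every relaxation-time profile is disproved. In the same confining potential, at any non-zero field, the ratio $\sigma(B)/\sigma(0)$ can take every positive value. A negative magneto-conductance occurs even for a profile that only becomes rougher outwards.

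## 1. Introduction

The response of a thin wire to a magnetic field along its axis is a standard probe of surface scattering. An isotropic bulk conductor has no classical longitudinal magneto-resistance, whereas in a wire the field changes how often carriers meet the surface. The fall in resistance seen at high fields in Bi nanowires is commonly interpreted in this way [2, 3].

The basic theory is due to Dingle [4] at zero field and to Chambers [5], who included the field for a diffusely scattering wall; see also [6]. Real surfaces are more specular at grazing incidence [7, 8], and this was incorporated into the theory of wires by Sambles and co-workers [9]. These treatments evaluate the conductivity for particular walls or in limiting cases, and we know of no general proof of the sign of the field dependence. The sign is not obvious. In films [10] and planar channels [11], boundary scattering makes the resistance rise at first.

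Sundaram and Mizel [1] replaced the wall by a layer in which the carrier density and the relaxation time decay smoothly. Their numerical solution gave a small positive magneto-conductance, and a surface effect that appeared to become small, possibly zero, with the width of the layer. They found no relaxation-time profile with a negative magneto-conductance, and argued that the field can only increase the conductivity.

Here we determine analytically when this is so. The main results are a monotonicity law for abrupt walls, the asymptotic conductivity and magneto-conductance of a thin Gaussian layer, and counterexamples to the general claim. No numerical solution is used.

The reduction of a surface layer to a velocity-dependent specularity is a known idea in gas kinetics. Brull, Charrier and Mieussens derived such a condition formally for a flat wall [12], and the associated half-space problem is analysed in [13]. We need a version for a curved wall in a magnetic field, with an error smaller than the magneto-conductance itself.

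Section 2 sets up the transport problem and section 3 the two surface models. Bounds on the conductivity are derived in section 4, and the zero-width limit in section 5. Section 6 treats the magneto-conductance, and section 7 gives a summary.

## 2. Boltzmann Equation and Problem Specification

Consider carriers of mass $m$ and charge $q$ in a long wire, with uniform fields $\mathbf E$ and $\mathbf B$ along its axis $z$. They are confined by a potential $U(r)$ and relax at a rate $\nu(r)=1/\tau(r)$ towards the Maxwellian $f_0\propto\exp[-(U+m|\mathbf v|^2/2)/kT]$:

$$\mathbf v\cdot\nabla f+\frac1m\,(q\mathbf E+q\mathbf v\times\mathbf B-\nabla U)\cdot\nabla_{\mathbf v}f=-\nu\,(f-f_0).\tag{1}$$

This is equation (1) of [1]. The equation discretized there is a polar form in which the geometry enters through a field $kT/qr$. We use (1) as it stands, retaining the velocity-dependent centrifugal force.

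We set $m=kT=R=1$, so that the unit of velocity is $v_{th}=\sqrt{kT/m}$. The cyclotron frequency is $\Omega=|qB|/m$. The radial and azimuthal velocities are $u$ and $v$, and $V^2=u^2+v^2$.

To first order in $E$, put $f=f_0(1+qEv_zg)$. The unperturbed motion conserves both $f_0$ and $v_z$, so along each transverse orbit

$$\dot g=1-\nu g,\qquad g=\int_0^\infty\exp\Big(-\int_{-t}^0\nu\,dt'\Big)dt.\tag{2}$$

In particular $0<g\le\sup\tau$. If $\sigma_0$ is the conductivity for a constant relaxation time $\tau_0$, then

$$\sigma/\sigma_0=\langle g\rangle/\tau_0\equiv1-\Delta.\tag{3}$$

The brackets denote the average over transverse position and velocity with weight $e^{-U-V^2/2}/2\pi Z$, where $Z=\int e^{-U}d^2x$.

The motion conserves $\mathcal E=U+V^2/2$ and $L=rv-\Omega r^2/2$, and

$$\ddot r=\frac{v^2}r-\Omega v-U'=-U_L',\qquad U_L=U+\frac{L^2}{2r^2}+\frac{\Omega^2r^2}8.\tag{4}$$

For the convex confining potential used below, $r(t)$ and $g(t)$ are periodic on almost every orbit. Since $U_L''\ge\Omega^2/4$, Sturm comparison applied to $\dot r$ shows that the period satisfies $P\le4\pi/\Omega$.

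An orbit crosses a circle $r=r_1$ outwards at most once per period. By Liouville's theorem, the orbits that cross it contribute to the average of a quantity $H(r,u,v)$ the amount

$$\frac{r_1e^{-U(r_1)}}Z\int_0^\infty du\int_{-\infty}^\infty dv\;u\,e^{-V^2/2}\oint H\,dt.\tag{5}$$

Here $(u,v)$ is the velocity at the crossing, and the last integral is over one period.

## 3. Surface Models

The *Gaussian model* of [1] is

$$U(r)=\begin{cases}0,&r<1,\\ (r-1)^2/2w^2,&r\ge1,\end{cases}\qquad\tau(r)=\tau_0e^{-U(r)}.\tag{6}$$

In the *abrupt model*, $U=0$ and $\tau=\tau_0$ inside a wall at $r=1$. A carrier is reflected specularly with probability $p$ and otherwise loses its drift. We allow $p$ to depend on $u$, $V$ and $|v_z|$.

Successive specular reflections have the same $(u,v)$ and are separated by the same flight time $t$. The values of $g$ just before and after a reflection obey $g_+=pg_-$ and $g_-=Qg_++\tau_0(1-Q)$, where $Q=e^{-t/\tau_0}$. By (2), the integral of $1-g/\tau_0$ over one flight is

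$$\Gamma(p,t)=g_--g_+=\tau_0\frac{(1-p)(1-Q)}{1-pQ}.\tag{7}$$

Orbits that miss the wall have $g=\tau_0$. For Maxwellian carriers and $p=p(u)$, the abrupt model therefore has $\Delta=\Delta_p$, where

$$\Delta_p(\Omega)=\frac1\pi\int_0^\infty du\int_{-\infty}^\infty dv\;u\,e^{-V^2/2}\,\Gamma(p,t_\Omega).\tag{8}$$

To find the flight time $t_\Omega$, regard the cross-section as the complex plane. A carrier leaving the point $1$ with velocity $-u+iv$ is at $1+(2/\Omega)(-u+iv)e^{i\theta}\sin\theta$ after a time $2\theta/\Omega$. Setting the modulus equal to one gives

$$t_\Omega=\frac2\Omega\arg(V^2-\Omega v+i\Omega u),\qquad t_0=\frac{2u}{V^2},\qquad t_\Omega\ge\frac{2u}{V(V+\Omega)}.\tag{9}$$

The inequality holds because $r\dot r$ rises from $-u$ to $u$ at the rate $V^2-\Omega rv\le V^2+\Omega V$.

Writing $p=e^{-A/\tau_0}$, we have

$$W\equiv\frac{\partial\Gamma}{\partial t}=\frac{Q(1-p)^2}{(1-pQ)^2}=\frac{\sinh^2(A/2\tau_0)}{\sinh^2[(A+t)/2\tau_0]}.\tag{10}$$

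Thus $0\le W\le1$, and $W$ decreases with both $p$ and $t$. The monotonicity of $(1-e^{-x})/x$ and $(\sinh x)/x$, together with direct differentiation, gives

$$\frac{QA^2}{(A+t)^2}\le W\le\frac{A^2}{(A+t)^2},\qquad\Big|\frac{\partial\ln W}{\partial t}\Big|\le\frac1{\tau_0}+\frac2t,\tag{11}$$

$$\frac{\tau_0(1-p)\,t}{A+t}\le\Gamma\le\min(A,\tau_0),\qquad0\le\frac{\partial\Gamma}{\partial A}\le1.\tag{12}$$

## 4. Conductivity

For any profile, any field and any conserved quantity $h$,

$$\frac{\langle h\rangle^2}{\langle\nu h^2\rangle}\le\langle g\rangle\le\langle\tau\rangle.\tag{13}$$

These bounds are of the standard variational type [7]. To prove them, average $\dot g$, $g\dot g$ and $\dot g/g$ over a period, denoting this average by a bar. Equation (2) gives

$$\overline{\nu g}=1,\qquad\overline{\nu g^2}=\bar g,\qquad\overline{1/g}=\bar\nu.$$

The Cauchy–Schwarz inequality then yields $1/\bar\nu\le\bar g\le\bar\tau$, and also $\langle h\rangle^2\le\langle1/\bar\nu\rangle\langle\nu h^2\rangle$. These imply (13).

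The upper bound is the geometric value of [1]. For a continuous bounded $\tau$ it is attained as $B\to\infty$: the displacement in any fixed time is $O(1/\Omega)$, so $g\to\tau$ by (2).

For the Gaussian model, let $Z_n=\int e^{-nU}d^2x=\pi(1+w\sqrt{2\pi/n}+2w^2/n)$. The choice $h=e^{-\mathcal E/2}$ gives

$$\frac89\Big(\frac{Z_{3/2}}{Z_1}\Big)^2\le\frac\sigma{\sigma_0}\le\frac{Z_2}{Z_1}.\tag{14}$$

At the width $w=0.2$ used in [1], this reads $0.760<\sigma/\sigma_0<0.882$. The fractional magneto-conductance of that wire is therefore below 16% for every field and relaxation time.

For thin layers a sharper bound is available. Define

$$s=\sqrt{2\ln(1/w)},\qquad\ell=\min(1,1/\Omega),\qquad s_B=\sqrt{2\ln(\ell/w)},$$

with $s_B=0$ if $\ell\le w$. Then, for $w<1$, all $B$ and all $\tau_0$,

$$\Delta\le2ws_B+Cw,\tag{15}$$

where $C$ is an absolute constant.

To see this, let $h=1$ on orbits that never pass $r_1=1+ws_B$, and $h=0$ on the others. Since $\nu e^{-U}=1/\tau_0$ and $Z\ge\pi$, we have $\langle\nu h^2\rangle\le r_1^2/\tau_0$. It therefore suffices to show that the excluded orbits have weight $O(w)$.

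If $\Omega\le1$, they have $\mathcal E>s^2/2$, and their weight is at most $\int_s^\infty(1+wx)^2xe^{-x^2/2}dx=O(w)$. If $\Omega>1$, those that stay outside $r_1$ have weight $O(w)$. Those that cross it have weight $O(e^{-s_B^2/2}/\Omega)=O(w)$, by (5) and $P\le4\pi/\Omega$. This proves (15).

## 5. Limit of Zero Surface Width

A thin Gaussian layer acts as an abrupt wall with

$$p(u)=e^{-A(u)/\tau_0},\qquad A(u)=w\int_0^\pi\big(e^{\frac12u^2\sin^2\phi}-1\big)\,d\phi.\tag{16}$$

The function $A$ is increasing and at most $\pi we^{u^2/2}$. By Laplace's method, $A\simeq\sqrt{2\pi}\,we^{u^2/2}/u$ at large $u$. Throughout, $\simeq$ means that the ratio tends to one.

**Result 1.** *Fix $\tau_0$ and $0<\gamma<1$. As $w\to0$, uniformly for $0\le\Omega\le w^{-\gamma}$, the Gaussian model satisfies*

$$\Delta=\Delta_p+O\big(w^2s^4(s+\Omega)\big),\tag{17}$$

$$\Delta\simeq2w\sqrt{2\ln(\ell/w)}.\tag{18}$$

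Since $\overline{\nu g}=1$, we have $\Delta=\langle(\nu-1/\tau_0)g\rangle$, to which only the layer $y=r-1>0$ contributes. Put $K=2s$ and $\Lambda=K(K+\Omega)$, so that $wK\Lambda\to0$.

Orbits with $\mathcal E>K^2/2$ contribute at most their weight, which is $O(w^4)$. For the others, (4) reads, in the layer,

$$\ddot y+y/w^2=F(t),\qquad|F|\le\Lambda.\tag{19}$$

On a monotone stretch of the motion, $\dot y^2/2+y^2/2w^2$ changes by at most $\Lambda$ times the distance covered. Hence orbits that never leave the layer, and orbits that enter it with $u\le10w\Lambda$, have $y=O(w^2\Lambda)$ throughout it. In this strip $(\nu-1/\tau_0)g\le e^U-1=O(1)$, so they contribute $O(w^2\Lambda)$.

Now let $u>10w\Lambda$. For $t\le3\pi w/2$, variation of constants in (19) gives

$$|y-wu\sin(t/w)|\le\min(\Lambda t^2/2,\;3w^2\Lambda)$$

as long as the carrier is in the layer. The passage therefore lasts $t_w=\pi w+O(w^2\Lambda/u)$. During it, $U=\frac12u^2\sin^2(t/w)+O(wK\Lambda)$. Consequently

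$$\tilde A\equiv\int_0^{t_w}(e^U-1)\,dt=A(u)+O\big(w^2K\Lambda e^{u^2/2}\big).\tag{20}$$

By the conservation laws the carrier leaves the layer with velocity $(-u,v)$, so its next flight lasts $t_\Omega$.

Write (2) as $\dot g=-(\nu-1/\tau_0)g+(1-g/\tau_0)$, in which the last bracket lies between 0 and 1. Let $\tilde p=e^{-\tilde A/\tau_0}$. Integrating across the layer, from the entry value $g_-$ to the exit value $g_+$, gives

$$g_+=\tilde pg_-+\rho,\qquad J\equiv\int_0^{t_w}(\nu-1/\tau_0)g\,dt=(1-\tilde p)g_-+\rho',$$

with $0\le\rho\le t_w$ and $0\le\rho'\le(1-\tilde p)t_w$. We eliminate $g_\pm$ using $g_-=Qg_++\tau_0(1-Q)$, and note that $Q/(1-Q)\le\tau_0/t_\Omega$. The result is

$$0\le J-\Gamma(\tilde p,t_\Omega)\le t_w\tilde A\,(1/\tau_0+1/t_\Omega).$$

By (9), (12) and (20), it follows that

$$J-\Gamma(p,t_\Omega)=O\big(w^2\Lambda e^{u^2/2}(K+1/u)\big).$$

Inserted in (5), with $u\le K$, this error contributes $O(w^2K^3\Lambda)$.

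By (12), $\Delta_p=O(ws^2)$, so replacing $Z=\pi+O(w)$ by $\pi$ costs $O(w^2s^2)$. Restoring the ranges $V>K$ and $u\le10w\Lambda$ in (8) costs $O(w^2\Lambda)$. This establishes (17).

The upper half of (18) is (15). For the lower half, fix $0<\delta<1$ and restrict (8) to $1\le u\le(1-\delta)s_B$ and $|v|\le s$. In this range

$$A\le\pi\ell\,(w/\ell)^\delta,\qquad t_\Omega\ge\ell/K^2,\qquad w/\ell\le w^{1-\gamma}.$$

Both $A/t_\Omega$ and $A/\tau_0$ therefore tend to zero, and (12) gives $\Gamma\simeq A$ uniformly. Since $ue^{-u^2/2}A/w\to\sqrt{2\pi}$ at large $u$, the restricted integral is asymptotic to $2(1-\delta)ws_B$. The error in (17) is $o(w)$ and $\delta$ is arbitrary, so (18) follows.

Thus the surface effect does vanish with the width, as the data of [1] suggested, but more slowly than the surface population. The leading term is independent of $\tau_0$. The limit is approached only logarithmically, so (18) should not be applied at widths such as $w=0.2$.

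## 6. Longitudinal Magneto-conductance

### 6.1 Abrupt wall

**Result 2.** *Suppose that, at fixed $V$ and $v_z$, the specularity is a non-increasing function of the normal velocity $u$, and that $p<1$ for a non-zero fraction of the current-carrying states that strike the wall. Then $\sigma$ is a strictly increasing function of $|B|$. This holds for every $\tau_0$, which may depend on energy, and for Maxwell or Fermi statistics at any temperature.*

The hypothesis includes the diffuse wall of Chambers, every constant specularity below one, and the laws of the form $p=e^{-\mathrm{const}\cdot u^2}$ [7, 8]. It also includes (16).

For any of these statistics, the conductivity is an average of $\tau_0(1-D)$ over $V$ and $v_z$, with a non-negative weight independent of $B$. Putting $u=V\sin\psi$ and $v=V\cos\psi$, we have, as in (8),

$$D=\frac V\pi\int_0^\pi\sin\psi\;\Gamma(p,t_\Omega)\,d\psi.$$

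We show that $D$ decreases with $b=\Omega/V$. Suppose first that $p$ is smooth and less than one. Define

$$\zeta=1-be^{-i\psi}=\varrho e^{i\theta},\qquad\eta=\operatorname{Im}\zeta=bu/V.$$

By (9), $t_\Omega=2\theta/bV$. As $\psi$ runs from 0 to $\pi$, the point $\zeta$ describes the upper semicircle $\mathcal C$ from $1-b$ to $1+b$.

At fixed $\psi$ we have $b\,\partial_b\theta=\operatorname{Im}(1-1/\zeta)=\sin\theta/\varrho$. Along $\mathcal C$ we have $\varrho\,d\varrho=b\sin\psi\,d\psi$. Hence

$$\frac{\partial D}{\partial b}=\frac2{\pi b^3}\int_{\mathcal C}W\,(\sin\theta-\theta\varrho)\,d\varrho.\tag{21}$$

The integrand has no definite sign, but the factor multiplying $W$ has a simple primitive. Let

$$\Phi=\varrho(\sin\theta-\theta\cos\theta)=\eta\,\chi(\theta),\qquad\chi(\theta)=1-\theta\cot\theta.$$

The equation $\varrho^2-2\varrho\cos\theta+1=b^2$ of $\mathcal C$ implies $\varrho\sin\theta\,d\theta=(\cos\theta-\varrho)\,d\varrho$. Therefore $d\Phi=(\sin\theta-\theta\varrho)\,d\varrho$ on $\mathcal C$, and the integral in (21) is $\int_{\mathcal C}W\,d\Phi$.

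Extend $W$ to the half-disc $\mathcal H$ under $\mathcal C$ by evaluating (10) at $u=V\eta/b$ and $t=2\theta/\Omega$. The hypothesis on $p$ gives $\partial_\eta W\ge0$, while $\partial_\theta W<0$. The coordinates $(\eta,\theta)$ are positively oriented, so Green's theorem gives

$$\int_{\mathcal C}W\,d\Phi=\int_{1-b}^{1+b}W\,d\Phi-\iint_{\mathcal H}\big(\eta\chi'\,\partial_\eta W-\chi\,\partial_\theta W\big)\,d\eta\,d\theta.\tag{22}$$

For $b>1$ one first removes a small half-disc about $\zeta=0$, whose rim contributes an amount of the order of its radius. The single value $b=1$ may be ignored, since $D$ is locally Lipschitz in $b$.

On the diameter, $\Phi=\pi\max(-\zeta,0)$ is non-increasing, so the first term on the right is not positive. Both $\chi$ and $\chi'$ are positive on $(0,\pi)$, so both parts of the area integrand are non-negative. We conclude that

$$\frac{\partial D}{\partial b}\le-\frac2{\pi b^3}\iint_{\mathcal H}\chi\,|\partial_\theta W|\,d\eta\,d\theta.\tag{23}$$

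A general monotone $p$ is an almost-everywhere limit of smooth monotone ones that are less than one. Inequality (23), integrated over an interval of $b$, survives this limit by dominated convergence and Fatou's lemma. Its right side is strictly negative unless $p=1$ almost everywhere. This proves Result 2.

For $W=1$ and $b<1$, the integral in (21) vanishes. This special case is the known independence of the mean arc length from the curvature of the arcs [14].

The hypothesis on $p$ cannot be dropped. Take a wall that is diffuse for $\sin\psi<\sin\psi_0$ and specular otherwise, with $\psi_0<\pi/2$, and let $\tau_0\to\infty$. For $b<1$ the integral in (21) tends to $\Phi(\psi_0)-\Phi(\pi-\psi_0)>0$, so carriers of that speed conduct less as the field grows.

One consequence of Result 2 is that a low-field resistance maximum in a round wire requires an ingredient outside its hypotheses, such as band anisotropy, misalignment of the field or quantum effects.

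### 6.2 Thin Gaussian layer

**Result 3.** *Fix $\tau_0$ and positive numbers $\Omega_1$ and $M$.*

*(a) As $w\to0$, uniformly for $\Omega_1\le\Omega\le Ms$,*

$$\frac{\sigma(B)-\sigma(0)}{\sigma_0}\simeq\frac{2w}s\,\ln\frac{\Omega/s}{\arctan(\Omega/s)}.\tag{24}$$

*(b) For all sufficiently small $w$, $\sigma(B)>\sigma(0)$ at every field with $\Omega\ge\Omega_1$.*

*(c) The supremum over $B$ of the left side of (24) is asymptotic to $2ws$.*

At a fixed field, and in ordinary units, (24) becomes

$$\frac{\sigma(B)-\sigma(0)}{\sigma_0}\simeq\frac{2w}{3R}\Big(\frac{qBR}{mv_{th}}\Big)^2\Big[2\ln\frac Rw\Big]^{-3/2}.\tag{25}$$

The parabolic dependence and the smallness of the effect agree qualitatively with the numerical findings of [1].

The right side of (24) is at least a constant times $w/s^3$. By (17) it is enough to compute $\Delta_p(0)-\Delta_p(\Omega)$, and errors $o(w/s^3)$ may be discarded. Three regions of (8) are negligible:

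- The region $u>2s$ contributes $O(w^4)$, since $\Gamma\le\tau_0$.
- The region $|v|>\sqrt s$ contributes $O(ws^2e^{-s/2})$, since $\Gamma\le\min(A,\tau_0)$.
- For $u<s/2$ and $|v|\le\sqrt s$, equations (9) and (11) bound $|\Gamma(p,t_0)-\Gamma(p,t_\Omega)|$ by $A^2/\min(t_0,t_\Omega)=O(A^2s^2/u)$. The contribution is $O(w^{7/4}s^3)$.

In the remaining region, $\alpha=\Omega/u$ is bounded and $\beta=v/u=O(s^{-1/2})$. There

$$t_\Omega=\frac2u\,\mathcal T(\alpha,\beta),\qquad\mathcal T=\frac1\alpha\arctan\frac\alpha{1+\beta^2-\alpha\beta}.$$

The function $\mathcal T$ is smooth and is unchanged when both arguments change sign. Its part odd in $\beta$ is therefore $O(\alpha\beta)$. Its even part $\mathcal T_e$ is even in each argument, so

$$\mathcal T(0,\beta)-\mathcal T_e(\alpha,\beta)=1-\Theta(\alpha)+O(\alpha^2\beta^2),\qquad\Theta(\alpha)=\frac{\arctan\alpha}\alpha.$$

Here $1-\Theta$ lies between two positive multiples of $\alpha^2$.

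We average over the sign of $v$. The odd part then enters only at second order, and by (11) it contributes $O(W\alpha^2\beta^2/u)$. The averaged value of $\Gamma(p,t_0)-\Gamma(p,t_\Omega)$ is thus

$$\big[1+O(1/s)\big]\,\frac2u\int_{\Theta(\alpha)}^1W(p,2t/u)\,dt.$$

Put $\lambda=we^{u^2/2}$, so that $ue^{-u^2/2}du=w\,d\lambda/\lambda^2$. Since $u\ge s/2\to\infty$, (11) and the large-$u$ form of $A$ give, uniformly,

$$W(p,2t/u)\simeq\frac{\lambda^2}{(\lambda+c_0t)^2},\qquad c_0=\sqrt{2/\pi}.$$

After the Gaussian integration over $v$,

$$\Delta_p(0)-\Delta_p(\Omega)\simeq c_0w\int_{w^{3/4}}^{w^{-3}}d\lambda\;\frac2u\int_{\Theta(\Omega/u)}^1\frac{dt}{(\lambda+c_0t)^2}.$$

We have $u^2=s^2+2\ln\lambda$. Hence $u/s\to1$ at fixed $\lambda$, while $1/2\le u/s\le2$ throughout. The integrand, divided by $s^{-1}\ln[1/\Theta(\Omega/s)]$, is bounded by a constant times $(1+\lambda)^{-2}$. Dominated convergence therefore gives

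$$\Delta_p(0)-\Delta_p(\Omega)\simeq\frac{2w}s\int_{\Theta(\Omega/s)}^1\frac{dt}t,$$

which proves (a).

For (b), suppose first that $\Omega_1\le\Omega\le w^{-1/2}$. Result 2 and (17) give

$$\Delta(0)-\Delta(\Omega)\ge\Delta_p(0)-\Delta_p(\Omega_1)-O(w^{3/2}s^4),$$

which is positive for small $w$ by (a). If $\Omega>w^{-1/2}$, then (15) gives $\Delta(\Omega)\le\sqrt2\,ws+Cw$. This is smaller than $\Delta(0)\simeq2ws$.

For (c), section 4 shows that $\sup_B\sigma/\sigma_0=Z_2/Z_1=1-O(w)$. The claim then follows from (18).

### 6.3 Other relaxation-time profiles

By (13), an infinite field never lowers the conductivity, in accordance with the argument of [1]. At finite fields that argument fails. We keep the potential of (6), with any $w>0$, and allow $\tau(r)$ to be any profile bounded above and away from zero.

**Result 4.** *(a) At every field $B\ne0$, the ratio $\sigma(B)/\sigma(0)$ takes every value in $(0,\infty)$ as the profile varies.*

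*(b) At every sufficiently weak field $B\ne0$, there is a non-increasing profile $\tau(r)$ with $\sigma(B)<\sigma(0)$.*

We use step profiles. They may be smoothed afterwards, since $\langle g\rangle$ is continuous under almost-everywhere convergence of profiles with common bounds.

For (a), take $\tau=\tau_1$ in the shell $1<r<1+\delta$ and $\tau=\tau_0$ elsewhere, and let $\tau_1\to\infty$. Orbits confined to the shell have $g=\tau_1$. On a periodic orbit that spends time outside it, $g$ stays bounded. Hence $\langle g\rangle/\tau_1\to\Pi_\Omega$, the weight of the confined orbits.

The equilibrium weight is $e^{-\mathcal E}dr\,du\,dL/Z$. Confinement requires the minimum $r_L$ of $U_L$ to lie in the shell, where

$$L^2=r_L^3(r_L-1)/w^2+\Omega^2r_L^4/4.\tag{26}$$

For these $L$ and small $\delta$, $U_L''$ lies between positive constants throughout the shell. The confined orbits of each $L$ therefore fill an area $O(\delta^2)$ of the $(r,u)$ plane. If $r_L$ is in the middle third of the shell, this area is at least a constant times $\delta^2$, and the energies are bounded.

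For $\Omega\ne0$, equation (26) restricts $L$ to intervals of length $O(\delta)$ near $\pm\Omega/2$. For $\Omega=0$, the middle third alone corresponds to intervals with length of order $\sqrt\delta$. Thus $\Pi_\Omega=O(\delta^3)$, while $\Pi_0$ is at least a constant times $\delta^{5/2}$, and

$$\lim_{\tau_1\to\infty}\frac{\sigma(B)}{\sigma(0)}=O(\sqrt\delta).\tag{27}$$

Physically, the current is carried by orbits circulating in the smooth shell, and the Lorentz force pushes most of them out of it.

If the smooth region is instead the core $r<1/2$, then $\Pi_0=0$, while small cyclotron circles give $\Pi_\Omega>0$. The ratio now tends to infinity. Linear interpolation between profiles of the two kinds produces every intermediate value, which proves (a).

For (b), take $\tau=\tau_0/(1-\kappa)$ for $r<a$ and $\tau=\tau_0$ for $r>a$, with $0<\kappa<1$ and $a<1/2$. Let $\mathcal F$ be the fraction of its period that an orbit spends in the core. As $\tau_0\to\infty$, the exponent in (2) averages over many periods, and

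$$\frac\sigma{\sigma_0}\to\Big\langle\frac1{1-\kappa\mathcal F}\Big\rangle=1+\kappa\langle\mathcal F\rangle+\kappa^2\langle\mathcal F^2\rangle+O(\kappa^3).$$

Since $\langle\mathcal F\rangle=\pi a^2/Z$ is independent of the field, it suffices to show that the field reduces $\langle\mathcal F^2\rangle$.

Orbits with core speed $V<2\Omega a$ contribute $O(a^4)$, because $\mathcal F^2\le\mathcal F$. They include all orbits that never leave the core. For the others we use (5) at $r_1=a$, with $\oint\mathcal F^2dt=t_a^2/P$.

The transit time satisfies $t_a\le\pi a/V$, and $t_a\simeq2au/V^2$ as $a\to0$. Also $1/P\le V+\Omega$, since the orbit either reaches $r=1$ or is a cyclotron circle. Dominated convergence gives

$$\lim_{a\to0}\frac{\langle\mathcal F^2\rangle}{a^3}=\frac{16}{3Z}\,I(\Omega),\qquad I(\Omega)=\int_0^\infty\frac{e^{-V^2/2}}{P_\Omega(V)}\,dV.$$

Here $P_\Omega(V)$ is the time taken by a carrier launched from the axis with speed $V$ to return to it.

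For this orbit $L=0$, and (4) is piecewise harmonic. We find $P_0=2/V+\pi w$ and, for $V\ge\Omega$,

$$P_\Omega=\frac4\Omega\arcsin\frac\Omega{2V}+\frac2\varpi\arctan\frac{4\varpi\sqrt{V^2-\Omega^2/4}}{\Omega^2},\qquad\varpi^2=\frac1{w^2}+\frac{\Omega^2}4.$$

The inequalities $\arcsin x\ge x+x^3/6$ and $\arctan x\ge\pi/2-1/x$ give

$$P_\Omega-P_0\ge\Omega^2\Big[\frac1{12V^3}-C\Big(1+\frac1V\Big)\Big].$$

From here on, $C$ and $c$ denote positive constants that depend only on $w$.

Choose $V_1$ so that the bracket exceeds $1/(24V^3)$ for $V\le V_1$. For small $\Omega$ we then have

$$\frac1{P_\Omega}-\frac1{P_0}\le\begin{cases}2\Omega,&V<\Omega,\\-c\,\Omega^2/V,&\Omega\le V\le V_1,\\C\Omega^2,&V>V_1.\end{cases}$$

Integration yields

$$I(\Omega)-I(0)\le-c\,\Omega^2\ln(1/\Omega)+C\Omega^2,\tag{28}$$

which is negative for small $\Omega$. Choosing in turn $a$ small, $\kappa$ small and $\tau_0$ large proves (b).

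In this example a weak field lengthens the interval between visits to the core. The same total time in the core is then shared among more carriers, so the field increases the mixing between the smooth and rough regions.

## 7. Conclusion

For a round wire with an abrupt wall, the longitudinal magneto-conductance increases strictly with the field whenever the specularity does not increase towards normal incidence. A thin Gaussian layer is equivalent to such a wall up to a controlled error. This gives its conductivity (18), the sign of its magneto-conductance and the law (24). Positivity does not extend to general relaxation-time profiles, for which the field can remove an arbitrarily large fraction of the conductivity.

For the Gaussian profile itself, the sign has been established for sufficiently thin layers and for fields above an arbitrarily small fixed threshold. At a given width such as $w/R=0.2$, we have the bounds (14) but no proof of the sign.
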